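\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremm}{Theorem}\numberwithin{theoremm}{subsection}

\newcommand{\id}{\operatorname{id}}
\newcommand{\cm}{\operatorname{cm}}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting complete mappings of finite groups by cycle type}
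\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local limit theorem for the cycle types of complete mappings and of orthomorphisms. It holds in every large finite group that has such mappings, and it gives an asymptotic formula for their number in each conjugacy class of permutations that does not have too many cycles. It follows that, apart from explicit corrections for cycles of length $1$ and $2$, a random complete mapping has the cycle structure of a random permutation, up to a small error in total variation. We also obtain the asymptotic numbers of harmonious orderings and of R-sequencings of a finite group.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Background and main results}

Let $G$ be a finite group of order $n$, written additively but not assumed to be abelian. A permutation $f$ of $G$ is a \emph{complete mapping} if $x\mapsto f(x)+x$ is again a permutation, and an \emph{orthomorphism} if $x\mapsto f(x)-x$ is. The assignment $f\mapsto f+\id$ matches up these two kinds of permutations, and we write $\cm(G)$ for their common number. By the Hall--Paige Conjecture, proved by Wilcox, Evans and Bray (see \cite{Eva18} for an account), $\cm(G)>0$ holds exactly when the Sylow $2$-subgroups of $G$ are trivial or noncyclic. We call such groups \emph{Hall--Paige groups}. Eberhard, Manners and Mrazovi\'c \cite[Theorem 1.2]{EMM} showed that for them, as $n\to\infty$,
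\begin{equation}\label{emmEq}
\cm(G)=(e^{-1/2}+o(1))\,|G^{\ab}|\,\frac{n!^2}{n^n}.
\end{equation}

Several classical problems ask for such mappings with a prescribed cycle type. A complete mapping that is an $n$-cycle is a \emph{harmonious ordering} of $G$ \cite{BGHJ}, and an orthomorphism that fixes $0$ and has an $(n-1)$-cycle is an \emph{R-sequencing} (both taken up to rotation). M\"uyesser and Pokrovskiy \cite{MP} determined which large groups have these. Friedlander, Gordon and Tannenbaum \cite{FGT} conjectured that an abelian Hall--Paige group has an orthomorphism with one fixed point and all other cycles of length $k$ whenever $k\geq2$ divides $n-1$. M\"uyesser \cite{Muy} proved this for large groups, by a method that also produces many other cycle types. Bors and Wang \cite{BW1,BW2} raised the general problem of deciding which cycle types occur for complete mappings of finite fields, and realized many of them by algebraic constructions.

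All of these are existence results, while formula (\ref{emmEq}) carries no information about cycles. In this paper, we determine how often each cycle type occurs, for all types outside a set of negligible weight. As far as we know, neither the number of harmonious orderings nor the cycle structure of a typical complete mapping was known before, even for groups of prime order.

In order to treat both kinds of mappings at once, fix $\eps\in\{1,-1\}$ and set
\[
x\circ y:=y+\eps x .
\]
An \emph{$\eps$-mapping} is a permutation $f$ of $G$ such that $x\mapsto x\circ f(x)$ is a permutation. So $1$-mappings are complete mappings, and $(-1)$-mappings are orthomorphisms. The group enters our formula through
\[
\rho(z):=\frac{|\{x\in G:x\circ x=z\}|}{n}\quad(z\in G),\qquad w:=\frac{|\{(x,y)\in G^2:x\circ y\neq y\circ x\}|}{n^2}.
\]
Let $p(k)$ be the probability that exactly $k$ out of $n$ independent events, with the probabilities $\rho(z)$, occur. For a cycle type $\lambda=x_1^{k_1}\cdots x_n^{k_n}$ on $n$ points, with $k_\ell$ cycles of length $\ell$, let $N(\lambda)$ be the number of $\eps$-mappings of $G$ of type $\lambda$. Put $K(\lambda):=\sum_\ell k_\ell$ and, with $0^0=1$,
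\[
\nu(\lambda):=e^{(3-w)/2}\,p(k_1)\,w^{k_2}\prod_{\ell\geq2}\frac{1}{\ell^{k_\ell}k_\ell!}.
\]
For comparison, a uniformly random permutation has type $\lambda$ with probability $1/z_\lambda$, where $z_\lambda:=\prod_{\ell\geq1}\ell^{k_\ell}k_\ell!$. Our main result is the following.

\begin{theoremm}\label{mainTheo1}
Let $\frac{9}{10}\leq\theta<1$. There is an $n_0=n_0(\theta)$ such that for all Hall--Paige groups $G$ of order $n\geq n_0$, both values of $\eps$, and all cycle types $\lambda$ with $K(\lambda)\leq n^\theta$,
\[
N(\lambda)=\exp\left(O\left(K(\lambda)\,n^{-(1-\theta)/10}\right)\right)\nu(\lambda)\cm(G).
\]
The implied constant depends only on $\theta$. In particular, $N(\lambda)=(1+o(1))\nu(\lambda)\cm(G)$ whenever $K(\lambda)=o(n^{1/100})$.
\end{theoremm}

Thus a type with at most $n^\theta$ cycles occurs if and only if $\nu(\lambda)>0$, and the only obstructions concern fixed points and $2$-cycles. For example, the Friedlander--Gordon--Tannenbaum statement holds in all large Hall--Paige groups, abelian or not, when $k$ is at least a fixed positive power of $n$.

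Our second result describes the cycle type of a random $\eps$-mapping.

\begin{theoremm}\label{mainTheo2}
For every Hall--Paige group $G$ of order $n$ and both values of $\eps$,
\[
\sum_\lambda\left|\frac{N(\lambda)}{\cm(G)}-\nu(\lambda)\right|=O(n^{-1/100}).
\]
Moreover, the proportion of even permutations among the $\eps$-mappings is $\frac12+O(n^{-1/100})$.
\end{theoremm}

The product $z_\lambda\nu(\lambda)$ is bounded and depends only on $k_1$ and $k_2$. So the classical limit laws for random permutations (see \cite{ABT}) carry over: the number of cycles is asymptotically normal with mean and variance $\log n$, and the normalized lengths of the long cycles have the Poisson--Dirichlet limit. The parities of complete mappings and orthomorphisms were studied in \cite{BW3}.

Finally, we make the most prominent special cases explicit.

\begin{theoremm}\label{mainTheo3}
The following hold as the order of the Hall--Paige group $G$, or of the field $\IF_q$, tends to infinity.
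\begin{enumerate}
\item The number of complete mappings of $G$ that are $n$-cycles is
\[
(e^{1-w/2}p(0)+o(1))\,|G^{\ab}|\,n!^2/n^{n+1},
\]
with $w$ and $p$ taken for $\eps=1$.
\item The number of orthomorphisms of $G$ that fix $0$ and have an $(n-1)$-cycle is
\[
(e^{1-w/2}+o(1))\,|G^{\ab}|\,n!^2/n^{n+2},
\]
where $w$ is the proportion of elements of order greater than $2$.
\item Let $\lambda$ have $o(q^{1/100})$ cycles, no $2$-cycles and, if $q$ is even, exactly one fixed point. Then the proportion of complete mappings among the permutations of $\IF_q$ of type $\lambda$ is $(a+o(1))\,q!/q^{q-1}$, where $a=1$ for odd $q$ and $a=e$ for even $q$.
\end{enumerate}
\end{theoremm}

Our results do not cover types with linearly many cycles, nor the joint cycle type of $f$ and $f+\id$; see Section \ref{sec6}.

\subsection{Overview of this paper}

We compare the numbers of $\eps$-mappings of two cycle types that differ by merging two cycles, or by one fixed point. Formula (\ref{emmEq}) then fixes the common constant.

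Section \ref{sec2} contains the main tool, Proposition \ref{deleteProp}. It concerns a hypergraph whose number of perfect matchings is close to the entropy upper bound, and it estimates the number of perfect matchings left after a few vertices are deleted. The idea is to split a random perfect matching into two random halves. Then moving one edge from one half to the other usually changes the matching counts of the halves by predictable factors, and such moves can be composed.

In Section \ref{sec3}, we encode the $\eps$-mappings of a given type as perfect matchings of hypergraphs, and use the group structure to compare two such hypergraphs (Proposition \ref{compareProp}). Section \ref{sec4} contains the proof of Theorem \ref{mainTheo1}, and Section \ref{sec5} the proofs of the other two theorems. Section \ref{sec6} lists open problems.

Several ingredients have well-known sources. Lemma \ref{entropyLem} is a weighted form of Radhakrishnan's entropy argument \cite{Rad}, as developed by Cuckler and Kahn \cite{CK} and by Glebov and Luria \cite{GL}. Deducing regularity from a nearly extremal matching count is in the spirit of Johansson, Kahn and Vu \cite{JKV}. Signed sums of edges are a standard device in design theory, see \cite{Kee}. Apart from basic facts on entropy and concentration, the only outside result that our proofs use is formula (\ref{emmEq}).

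\subsection{Notation and terminology}

Throughout, $\theta\in[\frac9{10},1)$ is fixed, $n$ is large, and
\[
s:=n^{(1+\theta)/2},\qquad\delta:=(s/n)^{1/4}=n^{-(1-\theta)/8},\qquad\Lambda:=n!\,e^{-n}.
\]
Note that $n^{4/5}$ and $n^\theta\log n$ are $o(s)$, and that $n^{\theta-1}=o(\delta)$. Implied constants may depend on $\theta$ and on implied constants in the hypotheses, but never on $G$. Logarithms are natural, and $H$ denotes entropy. We identify a set of vertices with its indicator vector, so that signed sums of sets make sense.

We use the bounded differences inequality \cite{McD} in the following form. Let $X$ be a function of at most $n$ independent variables, or of a uniformly random bijection between sets of size at most $n$. If changing one variable, respectively swapping two values, changes $X$ by at most $C$, then $\IP(|X-\IE X|\geq t)\leq2\exp(-t^2/(8C^2n))$.

\section{Hypergraphs with many perfect matchings}\label{sec2}

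\begin{definition}
A \emph{cell hypergraph with parameters $(M,d)$}, where $1\leq M\leq n$, is a $6$-uniform hypergraph (multiple edges are allowed) on a set $\Vcal$ of $6M$ vertices, $M$ of which are called \emph{cells}, such that
\begin{itemize}
\item each edge contains exactly one cell, and each cell lies in at most $d$ edges;
\item any two vertices lie in $O(n)$ common edges.
\end{itemize}
For $U\subseteq\Vcal$, let $\PM(U)$ be the number of perfect matchings of the hypergraph induced on $U$. We set $\Pi:=(de^{-5})^M$ and $d_0:=d/32$. The hypergraph is \emph{rich} if $M\geq n/4$, $d=O(n^2)$, every vertex has degree $\Omega(n^2)$, and $\PM(\Vcal)\geq\Pi e^{-s}$.
\end{definition}

Assume that $\PM(\Vcal)>0$. Let $\Mcal$ be a uniformly random perfect matching. Select each of its edges independently with probability $\frac12$, and let $U$ be the union of the selected edges. We call $U$ and $\overline U:=\Vcal\setminus U$ the two \emph{sides}. The law of $U$ is
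\[
\pi(U)=2^{-M}\PM(U)\PM(\overline U)/\PM(\Vcal).
\]
An edge is \emph{homogeneous} if it is contained in one side.

\begin{lemma}\label{entropyLem}
Let $0\leq\eta\leq1$, and let $\Tcal$ be a set of homogeneous edges that depends only on $U$. Then
\[
\log\PM(\Vcal)+\log(1+\eta)\,\IE|\Mcal\cap\Tcal|\leq\log\Pi+\frac{\eta}{d_0}\IE|\Tcal|+O\left(M(n/d)^{1/5}\right).
\]
Moreover, the expected number of homogeneous edges is at most $Md_0+O(nM)$.
\end{lemma}

\begin{proof}
Call an edge \emph{scattered} if its vertices lie in six different edges of $\Mcal$. Only $O(nM)$ edges are not scattered. Given $\Mcal$, a scattered edge is homogeneous with probability $1/32$. This proves the last statement.

Since $H(\Mcal,U)=\log\PM(\Vcal)+M\log2$ and $H(U)\leq6M\log2$, we have
\[
H(\Mcal\mid U)\geq\log\PM(\Vcal)-M\log32 .
\]
For an upper bound, give the cells independent uniform times in $[0,1]$, and reveal the edges of $\Mcal$ at the cells in order of decreasing time. Give an edge $\tau$ the weight $\omega(\tau):=1+\eta$ if $\tau\in\Tcal$, and $\omega(\tau):=1$ otherwise. Let $\tau_i$ be the edge of $\Mcal$ at the cell $i$. Let $\Omega_i$ be the total weight of the homogeneous edges at $i$ that avoid all edges revealed before $\tau_i$. The chain rule and Gibbs' inequality give
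\[
H(\Mcal\mid U)\leq\sum_i\IE\left(\log\Omega_i-\log\omega(\tau_i)\right).
\]
Given $\Mcal$, $U$ and the time $u$ of $i$, a scattered edge at $i$ avoids the earlier edges with probability $u^5$. Averaging over the other times, and then over $i$, $\Mcal$ and $U$, we get by concavity
\[
\sum_i\IE\log\Omega_i\leq M\int_0^1\log\left(u^5\left(d_0+\frac{\eta\,\IE|\Tcal|}{M}\right)+O(n)\right)du .
\]
The lemma follows, because $\int_0^1\log(u^5+x)\,du\leq-5+O(x^{1/5})$ for all $x\geq0$.
\end{proof}

Let $\pi(U)>0$, and let $\tau$ be a homogeneous edge, contained in the side $A$. The \emph{move} $(U,\tau)$ transfers $\tau$ to the other side, and so replaces $U$ by the symmetric difference $U^\tau:=U\triangle\tau$. Put
\[
\psi(U,\tau):=d_0\,\IP(\tau\in\Mcal\mid U)=d_0\,\frac{\PM(A\setminus\tau)}{\PM(A)} .
\]
If $\psi(U,\tau)>0$, then $\pi(U^\tau)>0$, and the formula for $\pi$ shows that
\begin{equation}\label{balanceEq}
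\pi(U)\psi(U,\tau)=\pi(U^\tau)\psi(U^\tau,\tau).
\end{equation}
We call the move \emph{good} if both $\psi(U,\tau)$ and $\psi(U^\tau,\tau)$ lie in $[1-\delta,1+\delta]$, and \emph{bad} otherwise. A good move satisfies
\begin{equation}\label{goodEq}
\pi(U^\tau)=(1+O(\delta))\pi(U),\qquad\PM(U^\tau)=(1+O(\delta))\,d_0^{\pm1}\PM(U),
\end{equation}
where the exponent is $+1$ if $\tau$ is added to $U$ and $-1$ if it is removed from $U$.

\begin{lemma}\label{badLem}
In a rich cell hypergraph, the expected number of bad moves $(U,\tau)$ is $O(\delta n^3)$.
\end{lemma}

\begin{proof}
All sums below are over the homogeneous edges $\tau$. Apply Lemma \ref{entropyLem} with $\eta=\delta^2$ and $\Tcal=\{\tau:\psi(U,\tau)>1\}$. Since $\log(1+\eta)\geq\eta-\eta^2$ and $s=\delta^4n$, we obtain
\[
\IE\sum_\tau\max(\psi(U,\tau)-1,0)=d_0\,\IE|\Mcal\cap\Tcal|-\IE|\Tcal|\leq d_0\left(\eta M+O(s/\eta)\right)=O(\delta^2n^3).
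\]
Also $\sum_\tau\psi(U,\tau)=Md_0$, so $\IE\sum_\tau(\psi(U,\tau)-1)\geq-O(n^2)$ by the last statement of Lemma \ref{entropyLem}. Hence
\begin{equation}\label{l1Eq}
\IE\sum_\tau|\psi(U,\tau)-1|=O(\delta^2n^3).
\end{equation}
So the moves with $|\psi(U,\tau)-1|>\delta$ contribute $O(\delta n^3)$. For every other bad move, (\ref{balanceEq}) gives
\[
\pi(U)\leq2\pi(U^\tau)\psi(U^\tau,\tau)\leq4\delta^{-1}\pi(U^\tau)|\psi(U^\tau,\tau)-1|.
\]
By (\ref{l1Eq}), these moves contribute $O(\delta n^3)$ as well.
\end{proof}

We call a random edge \emph{diffuse} if it takes each value with probability $O(n^{-3})$, and a random vertex \emph{diffuse} if it takes each value with probability $O(n^{-1})$. No independence is assumed in the next result.

\begin{proposition}\label{deleteProp}
In a rich cell hypergraph, let $\tau_1,\ldots,\tau_k$ be diffuse random edges, where $k=O(1)$, and fix signs $e_1,\ldots,e_k\in\{1,-1\}$ with sum $r$. Assume that $W:=\sum_le_l\tau_l$ is always a set of vertices. Then
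\[
\IE\,\PM(\Vcal\setminus W)\geq(1-O(\delta))\,d^{-r}\PM(\Vcal).
\]
\end{proposition}

\begin{proof}
Choose $\Mcal$ and $U$ independently of the $\tau_l$. The plan is to pass from $U$ to $U\setminus W$ by boundedly many good moves.

\emph{Step 1: Balanced sets.} Call $U$ \emph{balanced} if for each vertex $v$ and each side, at least $\deg(v)/64$ edges through $v$ have their other five vertices in that side. Given $\Mcal$, the number of such edges has expectation at least $\deg(v)/32$. It changes by $O(n)$ when one edge of $\Mcal$ changes sides. So $U$ is balanced with probability $1-e^{-\Omega(n)}$.

\emph{Step 2: A sequence of moves.} For each $l$ and each of the six vertices $v$ of $\tau_l$, choose an auxiliary edge $\tau_{l,v}$ uniformly among the edges through $v$. Given the $\tau_l$, these choices are independent of each other and of $U$. All degrees are $\Theta(n^2)$, so the auxiliary edges are diffuse.

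Fix the $\tau_l$ and a balanced set $U\supseteq W$. For $l=1,\ldots,k$ in turn, we want to move $\tau_l$ out of the current set if $e_l=1$, and into it if $e_l=-1$. Before doing so, we treat each vertex $v\in\tau_l$ that is currently on the wrong side by moving $\tau_{l,v}$. For this, we require that the other five vertices of $\tau_{l,v}$ lie on the current side of $v$ and belong to none of $\tau_1,\ldots,\tau_k$ and to no auxiliary edge used before. Such vertices have not been moved yet. As $U$ is balanced and codegrees are $O(n)$, each requirement is met with conditional probability at least $1/65$.

We then undo the auxiliary moves. The other five vertices of an auxiliary edge $\tau_{l,v}$ have been moved only once, so only $v$ needs attention. Undoing all auxiliary moves at $v$ must lead from its current indicator value to its indicator value in $U\setminus W$, and both are $0$ or $1$. Hence these moves can be ordered so that their directions alternate, starting with the direction that is possible.

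Thus, with probability at least $65^{-6k}$ over the auxiliary edges, some sequence of at most $13k$ moves along our $7k$ random edges leads from $U$ to $U\setminus W$. If all of its moves are good, then (\ref{goodEq}) gives, for a suitable constant $C$,
\begin{equation}\label{ratioEq}
\PM(U\setminus W)\geq(1-C\delta)\,d_0^{-r}\PM(U).
\end{equation}

\emph{Step 3: Bad moves are rare.} There are $O(1)$ ways of listing at most $13k$ of the $7k$ random edges. Fix one list and an index $m$. Consider the event that, starting from $U$, the first $m-1$ moves of the list are possible and good, and the $m$-th is possible and bad. For fixed values of the random edges, the set $U'$ reached after $m-1$ moves determines $U$, and $\pi(U)\leq2\pi(U')$ by (\ref{goodEq}). If $\tau$ is the $m$-th edge of the list, the probability of the event is therefore at most
\[
2\sum_{U'}\pi(U')\,\IP\left((U',\tau)\text{ is a bad move}\right).
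\]
This is $O(\delta)$, by Lemma \ref{badLem} and because $\tau$ is diffuse. Together with Steps 1 and 2, it follows that the probability that $W\subseteq U$ and (\ref{ratioEq}) fails is $O(\delta)$.

\emph{Step 4: Conclusion.} The set $W$ has $6r$ vertices, so it meets at most $6r$ edges of $\Mcal$, and $\IP(W\subseteq U)\geq2^{-6r}$. Splitting the perfect matchings of $\Vcal\setminus W$ into two parts in all possible ways, we get
\[
2^{M-r}\PM(\Vcal\setminus W)=\sum_{U\supseteq W}\PM(U\setminus W)\PM(\overline U).
\]
Hence $\IE\,\PM(\Vcal\setminus W)\geq(1-O(\delta))\,2^rd_0^{-r}2^{-6r}\PM(\Vcal)$, and $2^rd_0^{-r}2^{-6r}=d^{-r}$.
\end{proof}

\section{Cycle types and perfect matchings}\label{sec3}

From now on, $G$ is a Hall--Paige group of order $n$. If $G$ is an elementary abelian $2$-group, the two values of $\eps$ give the same operation $\circ$, and we agree that $\eps=-1$. Any two of $x$, $y$ and $x\circ y$ determine the third, a fact that we use without further comment.

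\begin{lemma}\label{groupLem}
If $\eps=-1$, then $\rho(0)=1$. If $\eps=1$, then $\rho(z)\leq3/4$ for all $z$. In both cases, $w=0$ or $w\geq1/4$.
\end{lemma}

\begin{proof}
The first statement is clear. Suppose that $X:=\{x:x+x=z\}$ has more than $3n/4$ elements, and fix $x\in X$. More than $n/2$ elements $y$ satisfy both $y\in X$ and $x+y\in X$, and hence $-y+x+y=-x$. The solutions of this equation form a coset of the centralizer of $x$, so $x$ is central and $x=-x$. As $X$ generates $G$, the group is an elementary abelian $2$-group. This proves the second statement.

If $\eps=-1$, then $1-w$ is the proportion of solutions of $x+x=0$, and the argument just given applies. If $\eps=1$ and $w>0$, then at least half of the elements are noncentral, and each of them commutes with at most half of $G$.
\end{proof}

\begin{definition}
A \emph{shape} is a pair $(\sigma,S)$. Here $S\subseteq G$ is a set on which $x\mapsto x\circ x$ is injective, with $|S|=1$ if $\eps=-1$, and $\sigma$ is a fixed-point-free permutation of a set of $n-|S|$ \emph{positions}. The \emph{number of cycles} of the shape is $|S|$ plus the number of cycles of $\sigma$.

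The pairs $(v,\sigma(v))$ are called \emph{arcs}. If the tail and the head of an arc carry labels $x,y\in G$, then its \emph{colour} is $x\circ y$. Let $L(\sigma,S)$ be the number of bijective labellings of the positions by $G\setminus S$ in which the colours of the arcs and the elements $x\circ x$, for $x\in S$, are all distinct.
\end{definition}

Such a labelling defines an $\eps$-mapping with fixed point set $S$. If $\sigma$ has the cycles of length at least $2$ of $\lambda$, then dividing by the order of the centralizer of $\sigma$ gives
\begin{equation}\label{nlEq}
N(\lambda)=\prod_{\ell\geq2}\frac{1}{\ell^{k_\ell}k_\ell!}\sum_{|S|=k_1}L(\sigma,S),
\end{equation}
where $S$ runs over the sets allowed in a shape.

A \emph{cell} of $\sigma$ is a path of three arcs through four distinct positions. Its two middle positions are \emph{interior}. Fix a system of $M$ pairwise arc-disjoint cells, and put $d:=4M^2$. A shape with $K$ cycles has such a system with $3M\geq n-3K$.

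\begin{definition}
A \emph{background} $\beta$ is an injective labelling of the non-interior positions by elements of $G\setminus S$ such that the colours of the arcs outside the cells and the elements $x\circ x$, for $x\in S$, are all distinct. We write
\begin{itemize}
\item $a_i$ and $b_i$ for the labels of the first and the last position of the cell $i$;
\item $V(\beta)$ for the set of the $2M$ unused labels in $G\setminus S$;
\item $\Bcal(\beta)$ for the set of the $n-3M$ pairs $(x,y)$ that either label an arc outside the cells or satisfy $x=y\in S$;
\item $Z(\beta)$ for the set of the $3M$ colours not of the form $x\circ y$ with $(x,y)\in\Bcal(\beta)$.
\end{itemize}
\end{definition}

We take as vertices the cells $i$, a \emph{label} $\langle t\rangle$ for each $t\in G$, and a \emph{colour} $[z]$ for each $z\in G$. A \emph{triple} $(i,t,t')$, with $t,t'\in G$, stands for the vector
\[
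i+\langle t\rangle+\langle t'\rangle+[a_i\circ t]+[t\circ t']+[t'\circ b_i].
\]
The $a_i$ are pairwise distinct, and so are the $b_i$. This implies the following two facts.
\begin{itemize}
\item[(F1)] Any two distinct vertices occur together in $O(n)$ triples.
\item[(F2)] A given cell or label occurs in $O(n)$ triples that have a repeated vertex.
\end{itemize}
Let $\Vcal(\beta)$ consist of the cells, the labels in $V(\beta)$ and the colours in $Z(\beta)$. Let $\Hcal(\beta)$ be the hypergraph whose edges are the triples with six distinct vertices in $\Vcal(\beta)$. It is a cell hypergraph with parameters $(M,d)$, and its perfect matchings are the ways of completing $\beta$ to a labelling counted by $L(\sigma,S)$. Writing $\PM(\beta)$ for their number, we have
\[
L(\sigma,S)=\sum_\beta\PM(\beta).
\]
There are $(n-|S|)!/(2M)!$ injective labellings of the non-interior positions. Since $(2M)!\geq(2M/e)^{2M}$,
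\begin{equation}\label{totalEq}
\frac{(n-|S|)!}{(2M)!}\,\Pi\leq(n-|S|)!\,e^{-3M}.
\end{equation}

\begin{lemma}\label{upperLem}
We have $\PM(\beta)\leq\Pi\exp(O(n^{4/5}))$ for every background, and
\[
N(\lambda)\leq\frac{\Lambda}{z_\lambda}\exp\left(3K(\lambda)+O(n^{4/5})\right)
\]
for every cycle type $\lambda$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{entropyLem} with $\eta=0$ (it is trivial if $M=0$). The second follows from the first by (\ref{nlEq}) and (\ref{totalEq}), if we choose $3M\geq n-3K(\lambda)$.
\end{proof}

For the rest of this section, all shapes have at most $n^\theta$ cycles, and $3M=n-O(n^\theta)$. The right-hand side of (\ref{totalEq}) is then at most $\Lambda\exp(O(n^\theta))$. For $x,g\in G$, define $x_g\in G$ by $\eps x_g=-g+\eps x$, so that
\begin{equation}\label{shiftEq}
x_g\circ(y+g)=x\circ y\quad\text{for all }y\in G.
\end{equation}

\begin{definition}
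A background $\beta$, with $V=V(\beta)$, is \emph{typical} if the following hold.
\begin{itemize}
\item[\textup{(T1)}] For each $z\in G$, the number of triples $(i,t,t')$ with $t,t'\in V$ that have six distinct vertices, one of them $[z]$, is within $\delta n^2$ of $(1-\rho(z))d$.
\item[\textup{(T2)}] The number of $(t,t')\in V^2$ with $t\circ t'\neq t'\circ t$ is within $\delta n^2$ of $wd$.
\item[\textup{(T3)}] For all $x,x',y,y'\in G$, at least $n/10$ elements $g\in G$ satisfy $x_g,x'_g,y+g,y'+g\in V$.
\end{itemize}
A background is \emph{nearly typical} if it has the same $a_i$ and $b_i$ as a typical one and, up to $O(1)$ elements, the same set $V$.
\end{definition}

For nearly typical backgrounds, (T1) and (T2) hold with errors $O(\delta n^2)$, and (T3) holds with $n/10-O(1)$ in place of $n/10$.

\begin{lemma}\label{typicalLem}
The backgrounds that are not typical contribute at most $\Lambda e^{-s}$ to $L(\sigma,S)$.
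\end{lemma}

\begin{proof}
Label all positions by a uniformly random bijection onto $G\setminus S$, and let $V$ be the set of labels of the interior positions. There are $4M^3+O(n^2)$ triples with distinct $t,t'\in V$. For each choice of a cell and of two distinct interior positions, $(a_i,t,t',b_i)$ is a uniformly random quadruple of distinct elements of $G\setminus S$. The probability that its three colours are distinct and that a specified one equals $z$ is $(1-\rho(z)+O(n^{\theta-1}))/n$. So the count in (T1) has expectation $(1-\rho(z))d+O(n^{1+\theta})$. Likewise, the count in (T2) has expectation $wd+O(n^{1+\theta})$, and the one in (T3) has expectation at least $((2/3)^4-o(1))n>0.19n$.

Swapping two labels changes the first two counts by $O(n)$ and the third by $O(1)$. So one of the conditions fails with probability at most $n^{O(1)}\exp(-\Omega(\delta^2n))$. As $s=o(\delta^2n)$, the claim follows from Lemma \ref{upperLem} and (\ref{totalEq}).
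\end{proof}

Put $\kappa([z]):=1-\rho(z)$ for colours, and $\kappa(v):=1$ for all other vertices. For a set $X$ of vertices, let $\kappa(X)$ be the product of the values of $\kappa$ on $X$. By Lemma \ref{groupLem}, $\kappa(v)\geq1/4$ for $v\in\Vcal(\beta)$; note that $0\notin Z(\beta)$ if $\eps=-1$. Only $O(n^\theta)$ colours are missing from $Z(\beta)$. So if $\beta$ is nearly typical, then (F1), (F2) and (T1) show that in $\Hcal(\beta)$,
\begin{equation}\label{degreeEq}
\deg(v)=(1+O(\delta))\kappa(v)d\quad\text{for all }v\in\Vcal(\beta).
\end{equation}

\begin{proposition}\label{compareProp}
Let $\beta$ and $\beta'$ be nearly typical backgrounds, possibly for different shapes, with the same cells and the same $a_i$ and $b_i$. Assume that $\Bcal(\beta)$ and $\Bcal(\beta')$ differ in $O(1)$ pairs. Then, with $\Vcal:=\Vcal(\beta)$ and $\Vcal':=\Vcal(\beta')$,
\[
\frac{\PM(\beta)}{\kappa(\Vcal\setminus\Vcal')}\leq(1+O(\delta))\frac{\PM(\beta')}{\kappa(\Vcal'\setminus\Vcal)}+\Pi e^{-s/2}.
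\]
\end{proposition}

\begin{proof}
The set $X:=\Vcal\setminus\Vcal'$ has bounded size, and the two hypergraphs have the same edges inside $\Vcal\cap\Vcal'$. Let $\Qcal$ run over the sets of disjoint edges of $\Hcal(\beta)$ that cover $X$ and all meet $X$. For such a set, put
\[
j:=|\Qcal|,\qquad\Vcal_0:=\Vcal\setminus\textstyle\bigcup\Qcal,\qquad Y:=\Vcal'\setminus\Vcal_0 .
\]
Then $\PM(\beta)=\sum_\Qcal\PM(\Vcal_0)$, and $Y$ has $6j$ vertices, $j$ of which are cells. We claim that
\begin{equation}\label{claimEq}
\PM(\beta')\geq(1-O(\delta))\,\kappa(Y)\,d^j\PM(\Vcal_0)\quad\text{whenever }\PM(\Vcal_0)\geq\Pi e^{-s}.
\end{equation}

\emph{Step 1: The claim implies the proposition.} We have $\kappa(Y)=\kappa(\Vcal'\setminus\Vcal)\kappa(\bigcup\Qcal\setminus X)$. So (\ref{claimEq}) gives
\[
\PM(\beta)\leq(1+O(\delta))\frac{\PM(\beta')}{\kappa(\Vcal'\setminus\Vcal)}\sum_\Qcal\frac{d^{-|\Qcal|}}{\kappa(\bigcup\Qcal\setminus X)}+n^{O(1)}\Pi e^{-s}.
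\]
By (F1), the sets $\Qcal$ in which some edge contains two vertices of $X$ contribute $O(1/n)$ to the sum. In the other terms, $1/\kappa(\bigcup\Qcal\setminus X)=1+O(\sum\rho(z))$, where $[z]$ runs over the colours in $\bigcup\Qcal\setminus X$. By (F1) and $\sum_{z\in G}\rho(z)=1$, the $O$-term again contributes $O(1/n)$. By (\ref{degreeEq}), the sum is therefore at most $(1+O(\delta))\kappa(X)$, as needed.

\emph{Step 2: Covering $Y$.} We now prove (\ref{claimEq}). The hypergraph $\Hcal_0$ induced on $\Vcal_0$ is a rich cell hypergraph with parameters $(M-j,d)$. Independently for each $v\in Y$, choose a uniformly random edge $\tau_v$ of $\Hcal(\beta')$ that contains $v$ and has its other vertices in $\Vcal_0$. There are $(1+O(\delta))\kappa(v)d$ choices. By (F1), the other five vertices of $\tau_v$ are diffuse. In particular, the $\tau_v$ are disjoint with probability $1-O(1/n)$. The vector
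\[
W:=\sum_{v\in Y}(\tau_v-v)
\]
is a sum of $5j$ cells, $10j$ labels and $15j$ colours. When the $\tau_v$ are disjoint, each perfect matching of $\Vcal_0\setminus W$ combines with them to a perfect matching of $\Hcal(\beta')$. Hence
\begin{equation}\label{coverEq}
\PM(\beta')\geq(1-O(\delta))\,\kappa(Y)\,d^{6j}\,\IE\left(\PM(\Vcal_0\setminus W)\cdot1_{\text{the }\tau_v\text{ are disjoint}}\right).
\end{equation}

In Steps 3--5, we write $W$ as a signed sum of boundedly many diffuse triples with cells and labels in $\Vcal_0$. This will suffice. Indeed, only $O(n^{2+\theta})$ such triples fail to be edges of $\Hcal_0$. So with probability $1-O(\delta)$, all of our triples are edges and the $\tau_v$ are disjoint. Conditioning on this event keeps the triples diffuse. Proposition \ref{deleteProp}, with $r=5j$, then bounds the expectation in (\ref{coverEq}) from below by $(1-O(\delta))d^{-5j}\PM(\Vcal_0)$, which proves (\ref{claimEq}).

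\emph{Step 3: Matching the cells and labels of $W$.} A \emph{fresh} cell or label means one chosen uniformly from $\Vcal_0$, independently of all earlier choices. For each cell $i$ of $W$, take the triple $(i,u,u')$ with fresh labels $u$ and $u'$. Pair off these $10j$ fresh labels with the $10j$ labels of $W$. For each pair, consisting of a fresh label $u$ and a label $t$ of $W$, add $(i',t,u'')-(i',u,u'')$ with $i'$ and $u''$ fresh. All of these triples are diffuse, and their signed sum $W_1$ has the same cells and labels as $W$. So
\[
D:=W-W_1=\sum_k\left([z_k]-[z_k']\right)
\]
for boundedly many diffuse colours $z_k$ and $z_k'$.

\emph{Step 4: $D$ is a sum of boundedly many squares.} By a \emph{square}, we mean a vector
\[
[x\circ y]-[x'\circ y]-[x\circ y']+[x'\circ y']\qquad(x,x',y,y'\in G).
\]
The negative of a square is a square, and so is $\Sq(x,y):=[x\circ y]-[\eps x]-[y]+[0]$. Define a linear map $\varphi$ on vectors by
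\[
\varphi([z]):=[z],\qquad\varphi(\langle t\rangle):=[0]-[\eps t]-[t],\qquad\varphi(i):=[0]-[\eps a_i]-[b_i].
\]
It sends a triple $(i,t,t')$ to $\Sq(a_i,t)+\Sq(t,t')+\Sq(t',b_i)$. Each element of $G$ occurs exactly once among the $a_i$, the elements of $V(\beta)$ and the first entries of the pairs in $\Bcal(\beta)$. The same holds for the $b_i$, the elements of $V(\beta)$ and the second entries. Therefore
\[
\varphi(\Vcal)=n[0]-\sum_{z\in G}[z]-\sum_{(x,y)\in\Bcal(\beta)}\Sq(x,y),
\]
and likewise for $\Vcal'$. So $\varphi(\Vcal'-\Vcal)$ is a sum of $O(1)$ squares. Since
\[
D=\sum_{v\in Y}\tau_v-\sum_{\tau\in\Qcal}\tau-(\Vcal'-\Vcal)-W_1,
\]
the vector $D=\varphi(D)$ is a sum of $O(1)$ squares as well.

\emph{Step 5: From squares to diffuse triples.} Choose $h\in G$ uniformly and independently, and let $D^h$ arise from $D$ by replacing each $[z]$ by $[h+z]$. This replacement maps squares to squares, and
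\[
D=D^h+\sum_k\left([z_k]-[z_k']-[h+z_k]+[h+z_k']\right).
\]
The $k$-th summand is a square, with $\eps x=z_k$, $\eps x'=z_k'$, $y=0$ and $y'=h$. Thus $D$ is a sum of $O(1)$ squares, each of which has four diffuse colours.

Take one of them, given by $x,x',y,y'$. Choose a fresh cell $i$. Choose $g$ uniformly among the elements for which the labels $x_g$, $x'_g$, $y+g$ and $y'+g$ lie in $\Vcal_0$; by (T3), there are $\Omega(n)$ of these. By (\ref{shiftEq}), the square equals
\[
(i,x_g,y+g)-(i,x'_g,y+g)-(i,x_g,y'+g)+(i,x'_g,y'+g),
\]
because the cell, the labels and the colours involving $a_i$ or $b_i$ cancel. Each of these four triples is diffuse. Indeed, prescribing it prescribes $i$, one of the four diffuse colours, and then $g$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainTheo1}}\label{sec4}

All shapes in this section have at most $n^\theta$ cycles. If $w=0$, then no $\eps$-mapping has a $2$-cycle, and in that case we only consider shapes without $2$-cycles.

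Let $R$ be a set of at most four positions that meets no cell. A \emph{partial background} $\gamma$ is defined like a background, except that the positions in $R$ stay unlabelled and the arcs meeting $R$ stay uncoloured. We call $\gamma$ nearly typical if it has the same $a_i$ and $b_i$ as a typical background and, up to $O(1)$ elements, the same unused labels. For a background $\beta$ extending $\gamma$, let $C(\beta)$ be the set of colours of the arcs that meet $R$.

\begin{lemma}\label{extendLem}
Assume that any two arcs meeting $R$ have different sets of endpoints in $R$, unless they form one of the $j$ cycles of length $2$ contained in $R$. If $\gamma$ is nearly typical, then
\[
\sum_{\beta\text{ extending }\gamma}\frac1{\kappa(C(\beta))}=(1+O(\delta))\,w^j\,(2M)^{|R|}.
\]
\end{lemma}

\begin{proof}
Label the positions in $R$ independently and uniformly by the $2M+|R|$ unused labels. Two labels coincide with probability $O(1/n)$. The colour $z$ of an arc meeting $R$ is diffuse. So it is already in use with probability $O(n^{\theta-1})$, and $\IE\rho(z)=O(1/n)$. The latter shows that the weights $1/\kappa(C(\beta))$ can be replaced by $1$, at the cost of an error $O(n^{|R|-1})$.

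If two arcs have different sets of endpoints in $R$, their colours coincide with probability $O(1/n)$. By (T2), the two colours on a $2$-cycle differ with probability $w+O(\delta)$, independently for different $2$-cycles. Finally, $w\geq1/4$ if $j>0$.
\end{proof}

\begin{lemma}\label{mergeLem}
Let $\sigma'$ arise from $\sigma$ by merging two cycles, $j$ of which have length $2$. Then
\[
L(\sigma,S)=(1+O(\delta))\,w^jL(\sigma',S)+O(\Lambda e^{-s/3}).
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma'$ arises by exchanging the images of two positions $v_1$ and $v_2$ on different cycles. Let $R:=\{v_1,\sigma(v_1),v_2,\sigma(v_2)\}$. Choose a system of cells avoiding $R$ with $3M=n-O(n^\theta)$. It serves both shapes, and they have the same partial backgrounds. Lemma \ref{extendLem} applies to both, with $j$ and $0$ cycles of length $2$ in $R$, respectively.

Let $\gamma$ be nearly typical. By Proposition \ref{compareProp}, applied in both directions, the quantity $\PM(\beta)\kappa(C(\beta))$ is the same for all extensions $\beta$ of $\gamma$ to either shape, up to a factor $1+O(\delta)$ and an additive error $O(\Pi e^{-s/2})$. By Lemma \ref{extendLem}, the contribution of $\gamma$ to $L(\sigma,S)$ is therefore $(1+O(\delta))w^j$ times its contribution to $L(\sigma',S)$, up to an error $O(n^4\Pi e^{-s/2})$. By (\ref{totalEq}), these errors add up to $O(\Lambda e^{-s/3})$. The remaining $\gamma$ are negligible by Lemma \ref{typicalLem}.
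\end{proof}

\begin{lemma}\label{fixedLem}
Let $\eps=1$, and let $(\sigma,S)$ and $(\sigma',S')$ be shapes such that $\sigma$ and $\sigma'$ are single cycles and $S'=S\cup\{x_0\}$ with $x_0\notin S$. Put $z_0:=x_0\circ x_0$. Then
\[
L(\sigma,S)=(1+O(\delta))\,n(1-\rho(z_0))\,L(\sigma',S')+O(\Lambda e^{-s/3}).
\]
\end{lemma}

\begin{proof}
Let $R$ consist of three consecutive positions of $\sigma$. We may assume that $\sigma'$ arises by deleting the middle one, and we let $R'$ consist of the other two. Choose a common system of cells avoiding $R$, with $3M=n-|S|-O(1)$.

Let $L^*$ count those labellings for $(\sigma,S)$ in which $x_0$ is at an interior position and $z_0$ is the colour of an arc of a cell. The set of all labellings is invariant under rotating the cycle. So the position of $x_0$ and the arc of colour $z_0$ are each uniformly distributed, and
\[
L^*=\left(\tfrac23+O(1/n)\right)L(\sigma,S).
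\]

Now $L^*$ is the sum of $\PM(\beta)$ over the backgrounds with $x_0\in V(\beta)$ and $z_0\in Z(\beta)$. These are the extensions, avoiding $x_0$ and $z_0$, of the partial backgrounds $\gamma$ for $(\sigma',S')$. Let $\gamma$ be nearly typical, let $\beta$ be such an extension, and let $\beta'$ be an extension of $\gamma$ to $(\sigma',S')$. Proposition \ref{compareProp} shows that
\[
\PM(\beta)\kappa(C(\beta))\quad\text{and}\quad\PM(\beta')\kappa(C(\beta'))(1-\rho(z_0))
\]
agree up to a factor $1+O(\delta)$ and an additive error $O(\Pi e^{-s/2})$. The weighted numbers of extensions in Lemma \ref{extendLem} are $(1+O(\delta))(2M)^3$ and $(1+O(\delta))(2M)^2$; avoiding $x_0$ and $z_0$ changes the first by only $O(n^2)$. Summing over $\gamma$ as in the previous proof, we get
\[
L^*=(1+O(\delta))\,2M(1-\rho(z_0))L(\sigma',S')+O(\Lambda e^{-s/3}).
\]
Since $3M=(1+O(\delta))n$, the lemma follows.
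\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTheo1}]
We write $K$ for $K(\lambda)$. For $y\geq1$, we have the classical identity and bound
\begin{equation}\label{cycleEq}
\sum_\lambda\frac{y^K}{z_\lambda}=\prod_{i=1}^n\left(1+\frac{y-1}{i}\right)\leq\exp\left((y-1)(1+\log n)\right).
\end{equation}
Taking $y=e^3\sqrt n$, we find that $\sum_{K>n^\theta}e^{3K}/z_\lambda\leq\exp(-\frac13n^\theta\log n)$. By (\ref{emmEq}), $\cm(G)\geq\Lambda/2$. So Lemma \ref{upperLem} yields
\begin{equation}\label{tailEq}
\sum_{K>n^\theta}N(\lambda)\leq e^{-n^\theta}\cm(G).
\end{equation}

Put $m(x):=n(1-\rho(x\circ x))$ if $\eps=1$, and $m(x):=n$ if $\eps=-1$. For a shape with $k_2$ cycles of length $2$, define
\[
u(\sigma,S):=L(\sigma,S)\,w^{-k_2}\prod_{x\in S}m(x).
\]
Then $1\leq u/L\leq(4n)^{n^\theta}$ whenever $L>0$. Let $u_0$ be the value of $u$ when $\sigma$ is a single cycle and $S=\emptyset$ (if $\eps=1$) or $S=\{0\}$ (if $\eps=-1$). In the second case, the choice of the element of $S$ is irrelevant, because adding a constant to all labels on the right preserves all colours.

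A shape with $K$ cycles can be turned into this reference shape in at most $K$ steps: first merge the cycles of $\sigma$ and then, if $\eps=1$, remove the elements of $S$. By Lemmas \ref{mergeLem} and \ref{fixedLem},
\[
u(\sigma,S)=e^{O(K\delta)}u_0+O(\Lambda e^{-s/4}).
\]
There are at most $\exp(O(n^\theta\log n))$ pairs $(\lambda,S)$ with $K\leq n^\theta$ and $|S|=k_1$. By (\ref{nlEq}) and (\ref{tailEq}), some shape therefore has $u(\sigma,S)\geq\Lambda\exp(-O(n^\theta\log n))$. Hence $u_0$ satisfies a bound of the same form, and the additive error can be absorbed: $u(\sigma,S)=e^{O(K\delta)}u_0$ for all our shapes.

We substitute this into (\ref{nlEq}). If $\eps=1$, then grouping the sets $S$ by their sets of colours gives
\[
\sum_{|S|=k}\prod_{x\in S}\frac1{m(x)}=\sum_{\substack{Z\subseteq G\\|Z|=k}}\prod_{z\in Z}\frac{\rho(z)}{1-\rho(z)}=\frac{p(k)}{p(0)}.
\]
If $\eps=-1$, the left-hand side equals $p(k)$, which is $1$ for $k=1$ and $0$ otherwise. So there is an $A>0$, independent of $\lambda$, such that
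\begin{equation}\label{almostEq}
N(\lambda)=e^{O(K\delta)}A\,\nu(\lambda)\quad\text{whenever }K\leq n^\theta .
\end{equation}

It remains to determine $A$. Writing $[X^m]$ for coefficient extraction, we have
\[
\sum_\lambda\nu(\lambda)=e^{(3-w)/2}\sum_{k=0}^np(k)\,[X^{n-k}]\,\frac{\exp(-X-(1-w)X^2/2)}{1-X}.
\]
The last fraction differs from $e^{-(3-w)/2}/(1-X)$ by an entire function, whose $m$-th coefficient is $O(2^{-m})$. Moreover, $p(k)\leq1/k!$ because $\sum_z\rho(z)=1$. Hence $\sum_\lambda\nu(\lambda)=1+O(2^{-n})$, and $\nu(\lambda)\leq e^{3/2}/z_\lambda$. By (\ref{cycleEq}), the latter bound implies that for each constant $C>0$,
\begin{equation}\label{errorEq}
\sum_\lambda\left(e^{CK\delta}-1\right)\nu(\lambda)=O(\delta\log n),\qquad\sum_{K>n^\theta}\nu(\lambda)=O(e^{-n^\theta}).
\end{equation}
Summing (\ref{almostEq}) and using (\ref{tailEq}), we conclude that
\begin{equation}\label{constantEq}
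A=(1+O(\delta\log n))\cm(G).
\end{equation}
Since $\delta\log n=O(n^{-(1-\theta)/10})$, this proves the theorem.
\end{proof}

\section{Proofs of Theorems \ref{mainTheo2} and \ref{mainTheo3}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{mainTheo2}]
Take $\theta=9/10$, so that $\delta=n^{-1/80}$. By (\ref{tailEq}), (\ref{almostEq}), (\ref{errorEq}) and (\ref{constantEq}), the sum in the theorem is $O(\delta\log n)=O(n^{-1/100})$. For the statement on parity, note that
\[
\sum_\lambda\operatorname{sgn}(\lambda)\nu(\lambda)=e^{(3-w)/2}\sum_{k=0}^np(k)\,[X^{n-k}]\,(1+X)\exp\left(-X+(1-w)X^2/2\right).
\]
This is $O(2^{-n})$, since the function on the right is entire and $p(k)\leq1/k!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTheo3}]
We combine Theorem \ref{mainTheo1} with (\ref{emmEq}). For statement (1), use $\nu(x_n)=e^{(3-w)/2}p(0)/n$. For statement (2), use $\nu(x_1x_{n-1})=e^{(3-w)/2}/(n-1)$, and recall that each of the $n$ possible fixed points occurs equally often.

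In statement (3), we have $w=0$ and $|G^{\ab}|=q$, and there are $q!/z_\lambda$ permutations of type $\lambda$. So the proportion in question is $(e+o(1))\,k_1!\,p(k_1)\,q!/q^{q-1}$. If $q$ is even, then $k_1=1$ and $p(1)=1$. If $q$ is odd, then $\rho(z)=1/q$ for all $z$, and $k_1!\,p(k_1)=e^{-1}(1+O((k_1+1)^2/q))$.
\end{proof}

\section{Concluding remarks}\label{sec6}

Theorem \ref{mainTheo2} gives the distribution of the cycle type of a random complete mapping $f$, and also that of the orthomorphism $f+\id$. It does not give their joint distribution. Our hypergraphs preserve the cycle structure of only one of the two permutations, so a new idea is needed here.

\begin{question}
Are the cycle types of $f$ and $f+\id$ asymptotically independent?
\end{question}

Bors and Wang \cite[Section 7]{BW1} call a complete mapping $f$ of $\IF_q$ \emph{special} if $f$ is a $q$-cycle and $f+\id$ has a $(q-1)$-cycle. Independence at the level of individual cycle types would mean that for odd $q$, there are $(e+o(1))\,q!^2/q^{q+1}$ special complete mappings.

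Our error term grows with the number of cycles, because each merging step costs a factor $1+O(\delta)$. The formula cannot hold for all types. For instance, a complete mapping of an abelian group of odd order can never be a single transposition, and an orthomorphism is subject to a zero-sum condition on each cycle when $G$ is abelian. Still, one may ask how far it extends.

\begin{question}
Is $N(\lambda)=e^{o(n)}\nu(\lambda)\cm(G)$ for all types $\lambda$ with at most one fixed point and no $2$-cycles? For which of them does $N(\lambda)=(1+o(1))\nu(\lambda)\cm(G)$ hold?
\end{question}

A positive answer to the first part would give a counting version of the Friedlander--Gordon--Tannenbaum conjecture for all $k\geq3$, in all large Hall--Paige groups.

\end{document}
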